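# Hartree–Fock–Bogoliubov stars: critical mass, critical coupling and the massless case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenzmann and Lewin proved that the gravitational Hartree–Fock–Bogoliubov (HFB) functional has minimizers when $m>0$, $\kappa<4/\pi$ and the mass is below the Chandrasekhar limit. We extend their theorem to the optimal range of couplings, including the endpoint, and prove the non-existence at the limiting mass that they conjectured. We also solve the massless problem and find the rate of collapse.

## 1. Results

### 1.1 The problem

Fix $q\ge1$. On $L^2(\mathbb R^3;\mathbb C^q)$ put $p=-i\nabla$, $K_m=\sqrt{p^2+m^2}$ and $K=K_1$. For operators, $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms. We identify Hilbert–Schmidt operators with their kernels, which are two-body functions. We write $\bar a$ for the conjugate kernel and $a^T=\bar a^{\,*}$, and call $a$ antisymmetric if $a^T=-a$.

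A *state* is a pair $\Gamma=(\gamma,\alpha)\in\mathfrak S_1\times\mathfrak S_2$ with $\gamma=\gamma^*$, $\alpha^T=-\alpha$ and
$$0\le\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix}\le1.\tag{1}$$
Its mass is $N(\Gamma)=\operatorname{Tr}\gamma$ and its density is $\rho_\gamma$. Let $\mathcal K$ be the set of states with $\operatorname{Tr}|p|\gamma<\infty$. Put
$$D(f,g)=\iint\frac{f(x)g(y)}{|x-y|},\qquad X(a,b)=\iint\frac{\operatorname{tr}a(x,y)^*b(x,y)}{|x-y|},$$
and $X(a)=X(a,a)$, $W(\gamma)=D(\rho_\gamma,\rho_\gamma)-X(\gamma)$. For $m\ge0$ and $\kappa,\lambda>0$, define
$$E_m(\Gamma)=\operatorname{Tr}(K_m-m)\gamma-\tfrac\kappa2W(\gamma)-\tfrac\kappa2X(\alpha),\qquad I_m(\lambda)=\inf_{\Gamma\in\mathcal K,\ N(\Gamma)=\lambda}E_m(\Gamma).$$
The Chandrasekhar mass, called $\lambda^{\rm HFB}(\kappa)$ in [LL], is
$$\lambda_c=\inf\{N(\Gamma):\Gamma\in\mathcal K,\ E_0(\Gamma)<0\}.$$

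### 1.2 Previous results

Lenzmann and Lewin [LL, Theorem 1] proved compactness of minimizing sequences up to translations, and strict binding, for
$$m>0,\qquad 0<\kappa<4/\pi,\qquad 0<\lambda<\lambda_c.$$
They left open the case $\lambda=\lambda_c$, where they expected no minimizer. Their theorem excludes $m=0$ and $\kappa\ge4/\pi$.

The related work I know is the following.

- Bach, Fröhlich and Jonsson [BFJ] found the spin structure of minimizers for $q=2$.
- Nguyen [N] described the collapse of HFB minimizers when the particle number tends to infinity.
- Chen, Guo, Nam and Ou Yang [CGNO] studied Yukawa interactions. The critical-case results I recall from that and other recent preprints concern finite-rank models without pairing.
- For scalar boson stars, non-existence at the critical mass and the collapse rate are known [LY1, GZ].

To my knowledge, [LL] is still the best existence theorem for the functional above. This account is from memory, as I could not search the literature.

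### 1.3 The theorem

Set
$$\kappa_*=4/\pi\quad(q\ge2),\qquad \kappa_*=\pi\quad(q=1).$$
Condition (1) implies $\sigma:=\gamma-\alpha\alpha^*\ge\gamma^2$ [BLS], and hence $\alpha^*\alpha\le\bar\gamma$. For two-body functions $a\in H^{1/2}$, let
$$h_m[a]=\tfrac12\langle a,(K_m(p_x)+K_m(p_y))a\rangle-\tfrac\kappa2X(a).$$
On $\mathcal K$ we have
$$E_m=G_m-mN-\tfrac\kappa2W,\qquad G_m(\Gamma):=\operatorname{Tr}K_m\sigma+h_m[\alpha].\tag{2}$$

For $\kappa\le\kappa_*$, the form $h_0$ is nonnegative on antisymmetric functions (Lemma 3). It is closable, because it is the $H^{1/2}$-continuous extension of the form of a nonnegative symmetric operator on $H^1$. Let $\mathcal Q$ be the domain of its closure, with the form norm. Then (2) defines $E_m$ on
$$\widehat{\mathcal K}=\{\text{states with }\operatorname{Tr}|p|\sigma<\infty,\ \alpha\in\mathcal Q\}.$$
*Strong convergence* means $\|K^{1/2}(\sigma_n-\sigma)K^{1/2}\|_1+\|\alpha_n-\alpha\|_{\mathcal Q}\to0$.

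If $\kappa<\kappa_*$, then $h_0[\alpha]\ge(1-\kappa/\kappa_*)\||p|^{1/2}\alpha\|_2^2$. In that case **$\widehat{\mathcal K}=\mathcal K$, strong convergence is the convergence used in [LL], and $G_0\asymp\operatorname{Tr}|p|\gamma$.** At $\kappa=\kappa_*$ we are using the Friedrichs extension, and I do not claim that the kinetic and pairing energies of a minimizer are separately finite.

**Theorem.**

**(a)** If $\kappa>\kappa_*$, then $\lambda_c=0$. If $0<\kappa\le\kappa_*$, then $0<\lambda_c<\infty$. In all cases, $I_m(\lambda)=-\infty$ exactly when $\lambda>\lambda_c$.

Now let $0<\kappa\le\kappa_*$. The infimum over $\widehat{\mathcal K}$ at mass $\lambda$ equals $I_m(\lambda)$, and the following statements hold in $\widehat{\mathcal K}$.

**(b)** If $m>0$ and $0<\lambda<\lambda_c$, every minimizing sequence has a subsequence converging strongly, after translations, to a minimizer. Moreover,
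$$I_m(\lambda)<I_m(\lambda')+I_m(\lambda-\lambda')\qquad(0<\lambda'<\lambda).$$

**(c)** If $m>0$, then $I_m(\lambda_c)=-m\lambda_c$, and this infimum is not attained.

**(d)** If $m=0$, a minimizer of mass $\lambda>0$ exists if and only if $\lambda=\lambda_c$. At this mass, minimizing sequences normalized by $G_0=1$ are strongly precompact up to translations. There is $c>0$ such that
$$E_0(\Gamma)\ge c\,(\lambda_c-N(\Gamma))\,G_0(\Gamma)\qquad\text{whenever }N(\Gamma)\le\lambda_c.\tag{3}$$

**(e)** If $m>0$ and $\lambda\uparrow\lambda_c$, then all minimizers $\Gamma_\lambda$ satisfy
$$I_m(\lambda)+m\lambda\asymp m(\lambda_c-\lambda)^{1/2},\qquad G_0(\Gamma_\lambda)\asymp m(\lambda_c-\lambda)^{-1/2}.$$
After dilation to $G_0=1$ and translation, they converge strongly along subsequences to massless minimizers.

**What is new.** Part (b) extends [LL] to $\kappa=4/\pi$ for $q\ge2$, and to $4/\pi\le\kappa\le\pi$ for $q=1$. By (a), these ranges are optimal, and $\lambda_c$ jumps to zero beyond $\kappa_*$. In particular, the remark in [LL] that $\lambda_c=0$ for all $\kappa>4/\pi$ holds only for $q\ge2$. Parts (c)–(e) go beyond [LL] at every coupling, including the physical case of $q=2$ and small $\kappa$.

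The proof uses no result of [LL]. Its main tools are two polynomial operations that preserve (1), and a phase-space average that proves binding without decay estimates. The compactness scheme is that of Lions [L].

## 2. Elementary facts

By dilation it suffices to treat $m\in\{0,1\}$. Write $\Pi_\varepsilon=\mathbf 1_{\{|p|\le\varepsilon\}}$, and let $X_a$ be the operator with kernel $a(x,y)/|x-y|$. Thus $|X(a,b)|\le\|a\|_2\|X_b\|_2$.

**Coulomb estimates.** The inequalities of Kato and Hardy in the variable $x$ give
$$X(a)\le\tfrac\pi2\||p|^{1/2}a\|_2^2,\qquad \|X_a\|_2\le2\||p-\xi|\,a\|_2\quad(\xi\in\mathbb R^3).\tag{4}$$
They also apply in $y$. Splitting $a$ according to whether $|p_x|\le|p_y|$ gives
$$\|X_a\|_2\le4\||p|^{1/2}a|p|^{1/2}\|_2.\tag{5}$$
By Cauchy–Schwarz,
$$\|X_au\|^2\le\iint\frac{\rho_{aa^*}(x)|u(y)|^2}{|x-y|^2}.\tag{6}$$

For $\gamma\ge0$, put $V_\gamma=\rho_\gamma*|x|^{-1}$ and $U_\gamma=V_\gamma-X_\gamma$. We have $|\gamma(x,y)|^2\le\rho_\gamma(x)\rho_\gamma(y)$, so $W\ge0$ and $0\le U_\gamma\le V_\gamma$. Hardy's inequality, (6) and bilinearity give
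$$\|U_\gamma\Pi_\varepsilon\|\le4\varepsilon\operatorname{Tr}\gamma,\qquad W(\gamma)-W(\gamma')=\operatorname{Tr}(U_\gamma+U_{\gamma'})(\gamma-\gamma').\tag{7}$$

The Hardy–Littlewood–Sobolev inequality gives $D(\rho,\rho)\le C(\int\rho)^{2/3}\int\rho^{4/3}$. Applying Hölder and Sobolev on unit cubes and summing yields
$$D(\rho,\rho)\le C\Big(\int\rho\Big)^{2/3}\|\sqrt\rho\|_{H^{1/2}}^2\,\sup_y\Big(\int_{B(y,1)}\rho\Big)^{1/3}.\tag{8}$$

**Localization.** Take finitely many smooth real functions, constant near infinity, whose squares sum to $1$. Let $\chi_j$ be their dilates to length scale $R$. The symbol of $K_m$ is 1-Lipschitz, so Young's inequality in Fourier space gives $\|[K_m,\chi_j]\|\le C/R$. Hence
$$\Big\|\sum_j\chi_jK_m\chi_j-K_m\Big\|\le C/R.\tag{9}$$

**Dilation and thinning.** Let $\Gamma^{[L]}$ denote conjugation by $u\mapsto L^{3/2}u(L\,\cdot)$. This preserves $N$ and multiplies $G_0,W,E_0$ by $L$.

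For $0\le t\le1$, the pair $t*\Gamma=(t\gamma,\sqrt t\,\alpha)$ is a state. To see this, conjugate the matrix in (1) by $\operatorname{diag}(\sqrt t,1)$ and its complement by $\operatorname{diag}(1,\sqrt t)$, and add a nonnegative diagonal term to each. Thinning multiplies $N,G_m$ by $t$ and $W$ by $t^2$.

**Monotonicity.** We have
$$I_m(\lambda)\le E_m(\Gamma)\qquad\text{if }\Gamma\in\mathcal K,\ N(\Gamma)\le\lambda.\tag{10}$$
Indeed, take the convex combination $(1-s)\Gamma+s(\gamma',0)^{[\varepsilon]}$, with $(\gamma',0)\in\mathcal K$ chosen to make the mass $\lambda$. Let $\varepsilon\to0$ and then $s\to0$.

**Pair states.** For antisymmetric $b\in\mathfrak S_2$ with $\|b\|\le\frac12$, let
$$\Gamma_b=(\gamma_b,b),\qquad\gamma_b=\tfrac12\big(1-\sqrt{1-4bb^*}\big).$$
The matrix in (1) is then a projection, so $\Gamma_b$ is a state. Since $\gamma_b=bb^*(1-\gamma_b)^{-1}$ and $\gamma_b\le\frac12$,
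$$\gamma_b-bb^*=\gamma_b^2,\qquad\|K^{1/2}\gamma_b\|_2\le2\|K^{1/2}b\|\,\|b\|_2.\tag{11}$$

## 3. Estimates up to the critical coupling

The sharp constants in the next lemma are classical [H, Y]. Remainder estimates of this kind for $\ell=0$ appear in [SSS, F]. We use a weighted Schur test, as in [LY2, EPS].

**Lemma 1.** Let $a_0=2/\pi$, $a_1=\pi/2$ and $\ell\in\{0,1\}$. Let $f\in H^{1/2}(\mathbb R^3)$, with $f$ odd if $\ell=1$. For $\mu\ge0$ and $\omega_\mu=\max(|p|,\mu)$,
$$\langle f,(\omega_\mu-a_\ell|r|^{-1})f\rangle\ge c\sqrt\mu\,\langle f,\omega_\mu^{1/2}f\rangle.$$
If $a>a_\ell$, the form $|p|-a|r|^{-1}$ takes negative values in angular momentum $\ell$.

*Proof.* Suppose $\hat f(\xi)=|\xi|^{-1}g(|\xi|)Y(\xi/|\xi|)$, with $Y$ a normalized spherical harmonic of degree $j$. The Funk–Hecke formula gives
$$\langle f,|r|^{-1}f\rangle=\frac1\pi\iint\overline{g(s)}\,Q_j\Big(\frac{s}{2s'}+\frac{s'}{2s}\Big)g(s')\,ds\,ds'.$$
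The Legendre functions $Q_j$ are positive on $(1,\infty)$ and decrease with $j$. Only $j\ge\ell$ occur in $f$, so it suffices to treat $j=\ell$.

At $z=(t+t^{-1})/2$ we have $Q_0=\log\frac{1+t}{|1-t|}$ and $Q_1=zQ_0-1$. Their integrals over $(0,\infty)$ against $dt/t$ are $\pi^2/2$ and $2$, as one checks from their power series on $(0,1)$. Thus
$$d\nu(t)=\frac{a_\ell}\pi\,Q_\ell\Big(\frac{t+t^{-1}}2\Big)\frac{dt}t$$
is a probability measure, invariant under $t\mapsto1/t$. The substitution $g(s)=F(\log s)/s$ turns the kinetic form into $\|F\|^2$ and the Coulomb form into a convolution of norm $1/a_\ell$. This proves the last assertion and the case $\mu=0$.

By scaling, it remains to treat $\mu=1$. The symmetry of $\nu$ gives $\int t^{-1/2}d\nu>1$. Choose $\delta<\frac12$ so small that
$$\theta:=\int\min\big((2\delta)^{-1/2},t^{-1/2}\big)\,d\nu-1>0.$$
Put $w(s)=1-\frac14\min(1,\sqrt{\delta/s})$. The Schur test with weight $w(s)/s$ gives
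$$a_\ell\langle f,|r|^{-1}f\rangle\le\int B(s)|g(s)|^2ds,\qquad B(s)=\frac s{w(s)}\int w(st)\,d\nu(t).$$
For $s\le\frac12$ we have $B(s)\le\frac23$. For $s\ge\frac12$ we have $\int w(st)\,d\nu\le w(s)-\frac\theta4\sqrt{\delta/s}$, so $B(s)\le s-\frac\theta4\sqrt{\delta s}$. In both cases $\max(s,1)-B(s)\ge c\max(s,1)^{1/2}$. ∎

**Lemma 2.** Let $A=|p|$, or $A=K-\beta$ with $0\le\beta<1$. Suppose that
$$h^A[a]=\tfrac12\langle a,(A_x+A_y)a\rangle-\tfrac\kappa2X(a)$$
is nonnegative on antisymmetric functions. Then, for $\alpha,\phi\in H^{1/2}$ with $\alpha$ antisymmetric,
$$|\langle\phi,(A_x+A_y)\alpha\rangle|\le\sqrt{2h^A[\alpha]}\,\|(A_x+A_y)^{1/2}\phi\|_2+\kappa|X(\phi,\alpha)|,\tag{12}$$
$$\|A^{1/2}\alpha\|\le\sqrt{2h^A[\alpha]}+\tfrac\kappa2\|X_\alpha A^{-1/2}\|.\tag{13}$$

*Proof.* Let $\phi_-$ be the antisymmetric part of $\phi$. Then
$$\langle\phi,(A_x+A_y)\alpha\rangle=2h^A(\phi_-,\alpha)+\kappa X(\phi,\alpha),$$
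and $2h^A[\phi_-]\le\|(A_x+A_y)^{1/2}\phi\|_2^2$. Cauchy–Schwarz for $h^A$ gives (12).

For (13), take unit vectors $u,v$ whose Fourier transforms have compact support away from $0$, and set
$$\phi=(A_x+A_y)^{-1}A_x^{1/2}(u\otimes v)=\int_0^\infty A^{1/2}e^{-tA}u\otimes e^{-tA}v\,dt.$$
The left side of (12) is $|\langle u,A^{1/2}\alpha\bar v\rangle|$, and $\|(A_x+A_y)^{1/2}\phi\|_2\le1$. Finally,
$$|X(\phi,\alpha)|\le\|X_\alpha A^{-1/2}\|\int_0^\infty\|A^{1/2}e^{-tA}u\|\,\|A^{1/2}e^{-tA}v\|\,dt\le\tfrac12\|X_\alpha A^{-1/2}\|.\qquad∎$$

Call a family of states *bounded* if $N+G_0$ is bounded on it. At $\kappa=\kappa_*$ this does not bound the kinetic energy. The next lemma provides substitutes.

**Lemma 3.** Let $\kappa\le\kappa_*$. Then $h_0\ge0$ on antisymmetric functions, and $\|K^{1/2}b\|\le C\|b\|_{\mathcal Q}$ for $b\in\mathcal Q$. On $\widehat{\mathcal K}$,
$$\tfrac2\pi\|V_\gamma\|_\infty\le\langle\sqrt{\rho_\gamma},|p|\sqrt{\rho_\gamma}\rangle\le CG_0(\Gamma).\tag{14}$$
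The following quantities are uniformly bounded on bounded families:
$$\operatorname{Tr}K^{1/2}\gamma,\quad\|K^{1/2}\gamma\|_2,\quad\|K^{1/2}\alpha K^{-1/2}\|_2,\quad\|K^{1/2}\gamma K^{-1/2}\|_1,\tag{15}$$
$$\|K^{1/2}\alpha\|,\quad\|K^{1/2}\gamma^{1/2}\|,\quad\sup_\xi K(\xi)\operatorname{Tr}\big(\mathbf 1_{\{|p-\xi|\le1\}}\gamma\big).\tag{16}$$

*Proof.* We prove the estimates involving $\alpha$ for arbitrary antisymmetric $\alpha\in H^{1/2}$. They extend to $\mathcal Q$ by closure.

Let $r=x-y$, $p_r=(p_x-p_y)/2$ and $P=p_x+p_y$. Then
$$\tfrac12(|p_x|+|p_y|)\ge\max(|p_r|,|P|/2).$$
If $q=1$, then $\alpha$ is odd in $r$. Apply Lemma 1 at fixed $P$, with $\ell=1$ if $q=1$ and $\ell=0$ otherwise. The choices $\mu=|P|/2$ and $\mu=1$ give
$$\langle\alpha,|P|\alpha\rangle\le Ch_0[\alpha],\qquad\langle\alpha,|p_r|^{1/2}\alpha\rangle\le C(h_0[\alpha]+\|\alpha\|_2^2).\tag{17}$$

The function $\sqrt{\rho_{\alpha\alpha^*}}(x)$ is the $L^2_r$ norm of $\alpha(x,x-r)$, and $P$ is the momentum in $x$ at fixed $r$. The difference-quotient formula for the $\dot H^{1/2}$ norm and the triangle inequality therefore give
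$$\langle\sqrt{\rho_{\alpha\alpha^*}},|p|\sqrt{\rho_{\alpha\alpha^*}}\rangle\le\langle\alpha,|P|\alpha\rangle.\tag{18}$$
The same argument for $x\mapsto(\sigma^{1/2}(x,\cdot),\alpha(x,x-\cdot))$, together with Kato's inequality, proves (14).

The first bound in (15) follows from (17), and the second from $\gamma^2\le\sigma$. The third follows from $K(p_x)/K(p_y)\le1+|P|$. For the fourth, write
$$K^{1/2}\gamma K^{-1/2}=K^{1/2}\sigma K^{-1/2}+(K^{1/2}\alpha K^{-1/2})(K^{1/2}\alpha^*K^{-1/2}).$$

Apply (5) to the product function on the right of (6). With (17) and (18), this gives $\|X_\alpha|p|^{-1/2}\|^2\le Ch_0[\alpha]$. Then (13) gives $\||p|^{1/2}\alpha\|^2\le Ch_0[\alpha]$. Since $\gamma=\sigma+\alpha\alpha^*$, all the operator-norm bounds follow.

Finally, use (12) with $A=K$ and $\phi=\mathbf 1_{\{|p_x-\xi|\le1\}}\alpha$. By (4), $|X(\phi,\alpha)|\le2\|\alpha\|_2^2$. Hence
$$\|(K_x+K_y)^{1/2}\phi\|_2^2\le2h_1[\alpha]+4\kappa\|\alpha\|_2^2.$$
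Since $K(\xi)\le2K(p)$ for $|p-\xi|\le1$, the last bound in (16) follows. ∎

**Proof of (a).** If a state has $E_0<0$, so does a slight thinning of it. Thus $E_0\ge0$ on $\mathcal K$ for $N\le\lambda_c$. Since $E_0-mN\le E_m\le E_0$, dilation and (10) show that $I_m(\lambda)=-\infty$ exactly when $\lambda>\lambda_c$.

Take the projection onto $n^3$ disjointly supported bumps of width $1/n$ in a unit cube. Its kinetic energy is $O(n^4)$, while $W\ge cn^3(n^3-1)$. Hence $\lambda_c<\infty$.

For $\kappa\le\kappa_*$, (14) gives $W\le CNG_0$, so $\lambda_c>0$.

For $\kappa>\kappa_*$, Lemma 1 provides $f$ with $f(-r)=-f(r)^T$ and $\langle f,(|p|-\frac\kappa{2|r|})f\rangle<0$. For $q\ge2$, take a radial function times an antisymmetric matrix. Put $b=f(x-y)\Phi(\frac{x+y}2)$. Since $\frac12(|p_x|+|p_y|)\le|p_r|+|P|/2$, we have $h_0[b]<0$ when $\Phi$ is sufficiently spread out. By (11),
$$E_0(\Gamma_{sb})\le s^2h_0[b]+O(s^4)<0$$
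for small $s$. Hence $\lambda_c=0$. ∎

From now on, $0<\kappa\le\kappa_*$.

## 4. Merging and cutting states

**Lemma 4.**

(i) If $\Gamma_1,\Gamma_2$ are states, then so is $\Gamma_1\circ\Gamma_2=(\gamma,\alpha)$, where
$$\gamma=\gamma_1+\gamma_2-\gamma_1\gamma_2-\gamma_2\gamma_1+\alpha_1\alpha_2^*+\alpha_2\alpha_1^*,$$
$$\alpha=(\alpha_1-\gamma_2\alpha_1-\alpha_1\bar\gamma_2)+(\alpha_2-\gamma_1\alpha_2-\alpha_2\bar\gamma_1).$$

(ii) Let $\chi,\zeta$ be real self-adjoint operators with $\chi^2+\zeta^2\le1$. If $(\gamma,\alpha)$ is a state, then so is
$$\Big(\chi(\gamma+\gamma\zeta^2\gamma-\alpha\zeta^2\alpha^*)\chi,\ \ \chi(\alpha+\gamma\zeta^2\alpha+\alpha\zeta^2\bar\gamma)\chi\Big).$$

*Proof.* The required symmetries follow by taking adjoints and transposes. Put
$$M=\begin{pmatrix}\gamma&-\alpha\\ \alpha^*&\bar\gamma\end{pmatrix}.$$
If $\mathbb G$ is the matrix in (1), then $1-2M=(1-2\mathbb G)\operatorname{diag}(1,-1)$. So (1) is equivalent to $\|1-2M\|\le1$, that is, to
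$$\operatorname{Re}\langle u,Mu\rangle\ge\|Mu\|^2\quad\text{for all }u.$$

In (i), $1-2M$ is the average of $(1-2M_1)(1-2M_2)$ and the reversed product. It is therefore a contraction.

In (ii), the new matrix is $M'=\chi(M+M\zeta^2M)\chi$. Given $f$, put $u=\chi f$, $v=\zeta Mu$ and $w=u+\zeta v$. Then $M'f=\chi Mw$ and $\zeta Mw=v+\zeta M\zeta v$. Hence
$$\begin{aligned}\operatorname{Re}\langle f,M'f\rangle&=\operatorname{Re}\langle w,Mw\rangle-\operatorname{Re}\langle v,\zeta Mw\rangle\\&\ge\|\chi Mw\|^2+\|\zeta Mw\|^2-\operatorname{Re}\langle v,\zeta Mw\rangle\\&=\|M'f\|^2+\operatorname{Re}\langle\zeta M\zeta v,\,v+\zeta M\zeta v\rangle\ \ge\ \|M'f\|^2.\qquad∎\end{aligned}$$

**Lemma 5.** For $\Gamma_1,\Gamma_2\in\mathcal K$ there is $\Gamma\in\mathcal K$ with $N(\Gamma)\le N(\Gamma_1)+N(\Gamma_2)$ and
$$E_m(\Gamma)\le E_m(\Gamma_1)+E_m(\Gamma_2)-\kappa D(\rho_{\gamma_1},\rho_{\gamma_2})+\mathcal R,$$
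where, with $T=K_m-m$,
$$\begin{aligned}\mathcal R={}&-2\operatorname{Re}\operatorname{Tr}(T^{1/2}\gamma_1\gamma_2T^{1/2})+\kappa X(\gamma_1,\gamma_2)+2\kappa X(\gamma_1\gamma_2)+2\kappa X(\alpha_1\alpha_2^*)\\&+2\kappa\sum_{i\ne j}\operatorname{Re}\big[\operatorname{Tr}(U_{\gamma_i}\gamma_i\gamma_j)+X(\alpha_i,\gamma_j\alpha_i)\big].\end{aligned}$$

*Proof.* Put $g=\gamma_1\gamma_2+\gamma_2\gamma_1$ and $e=\alpha_1\alpha_2^*+\alpha_2\alpha_1^*$. Multiplying $\alpha_2$ by a phase changes nothing in the claim, so we may assume $\operatorname{Tr}e=0$.

The two states $\Gamma_\pm=\Gamma_1\circ(\gamma_2,\pm\alpha_2)$ lie in $\mathcal K$ and have $\gamma_\pm=\gamma_1+\gamma_2-g\pm e$. Both satisfy the mass bound, since $\operatorname{Tr}g\ge0$.

Expand and average over the sign. Discarding nonnegative quadratic terms gives
$$\tfrac12\sum_\pm W(\gamma_\pm)\ge W(\gamma_1+\gamma_2)-2\operatorname{Tr}(U_{\gamma_1}+U_{\gamma_2})g-X(g)-X(e),$$
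$$\tfrac12\sum_\pm X(\alpha_\pm)\ge X(\alpha_1)+X(\alpha_2)-4\sum_{i\ne j}\operatorname{Re}X(\alpha_i,\gamma_j\alpha_i).$$
The second line uses $\alpha_i\bar\gamma_j=-(\gamma_j\alpha_i)^T$. Also $X(g)\le4X(\gamma_1\gamma_2)$ and $X(e)\le4X(\alpha_1\alpha_2^*)$. So the average of $E_m(\Gamma_\pm)$ obeys the claimed bound, and hence one of the two energies does. ∎

## 5. Limits and splitting

Weak convergence refers to $\mathfrak S_2\times\mathfrak S_2$. A bounded sequence has a subsequence converging weakly to a state $\Gamma$, with $N(\Gamma)\le\liminf N(\Gamma_n)$.

By (15), $\|(1-\Pi_\Lambda)\gamma_n\|_1\le C\Lambda^{-1/4}$. Since $\mathbf 1_{B_R}\Pi_\Lambda$ is Hilbert–Schmidt, it follows along this subsequence that
$$\int_{B_R}\rho_{\gamma_n}\to\int_{B_R}\rho_\gamma\qquad\text{for every }R.\tag{19}$$
By (8), (14) and (19), a bounded sequence with $\liminf D(\rho_{\gamma_n},\rho_{\gamma_n})>0$ has a nonzero weak limit after translations and extraction.

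**Lemma 6.**

(i) Let $\Gamma_n\in\widehat{\mathcal K}$ be bounded, with $\Gamma_n\rightharpoonup\Gamma$ and $N(\Gamma_n)\to N(\Gamma)$. Then $\Gamma_n\to\Gamma$ in $\mathfrak S_1\times\mathfrak S_2$, $\Gamma\in\widehat{\mathcal K}$, and $E_m(\Gamma)\le\liminf E_m(\Gamma_n)$. If $E_m(\Gamma_n)\to E_m(\Gamma)$, the convergence is strong.

(ii) Every $\Gamma\in\widehat{\mathcal K}$ is a strong limit of states in $\mathcal K$, with convergence of the energies.

(iii) If $\Gamma_n\in\widehat{\mathcal K}$ is bounded and $N(\Gamma_n)\to\lambda>0$, then $\liminf E_m(\Gamma_n)\ge I_m(\lambda)$. In particular, the infima over $\mathcal K$ and $\widehat{\mathcal K}$ agree.

*Proof.* (i) For nonnegative operators, weak convergence together with convergence of traces implies trace-norm convergence [S, Chapter 2]. So $\gamma_n\to\gamma$ in $\mathfrak S_1$. For real finite-rank projections $F$,
$$\|\alpha_n-F\alpha_nF\|_2^2\le4\operatorname{Tr}(1-F)\gamma_n.$$
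Hence $\alpha_n\to\alpha$ in $\mathfrak S_2$, and $\sigma_n\to\sigma$ in $\mathfrak S_1$.

Both $\operatorname{Tr}|p|\sigma$ and the closed form $h_0[\alpha]$ are lower semicontinuous. All other terms of $E_m$ converge, by (7), (14) and the boundedness of $K_m-|p|$. If the energies converge, the two semicontinuous terms converge separately. Then $\alpha_n\to\alpha$ in the Hilbert space $\mathcal Q$, and the trace-norm criterion applies to $K^{1/2}\sigma_nK^{1/2}$.

(ii) Choose antisymmetric $a_n\in H^{1/2}$ with $b:=a_n-\alpha\to0$ in $\mathcal Q$. Lemma 3 and (11) give $\|K^{1/2}b\|+\|K^{1/2}\gamma_b\|_2\to0$. The state $\Gamma\circ\Gamma_b$ equals $(\sigma+a_na_n^*+e,\ a_n-d)$, where
$$e=\gamma_b^2-\gamma\gamma_b-\gamma_b\gamma,\qquad d=\gamma b+b\bar\gamma+\gamma_b\alpha+\alpha\bar\gamma_b.$$
By Lemma 3, $\|K^{1/2}eK^{1/2}\|_1\to0$ and $\|K^{1/2}dK^{1/2}\|_2\to0$. So this state lies in $\mathcal K$, and (5) gives $X(a_n-d)=X(a_n)+o(1)$. Therefore
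$$G_0(\Gamma\circ\Gamma_b)=\operatorname{Tr}|p|\sigma+h_0[a_n]+o(1)\to G_0(\Gamma).$$
The states converge in $\mathfrak S_1\times\mathfrak S_2$, so their energies converge too. Now apply (i).

(iii) By (ii), we may assume $\Gamma_n\in\mathcal K$. Thinning by $t_n=\min(1,\lambda/N(\Gamma_n))\to1$ changes the energy by $o(1)$. Now apply (10). ∎

**Lemma 7.** Let $\Gamma_n\in\mathcal K$ be bounded, with $\Gamma_n\rightharpoonup\Gamma$. There are bounded sequences $\Gamma_n^1,\Gamma_n^2\in\mathcal K$ such that $\gamma_n^1\to\gamma$ in $\mathfrak S_1$ and
$$N(\Gamma_n^1)+N(\Gamma_n^2)=N(\Gamma_n)+o(1),\qquad E_m(\Gamma_n^1)+E_m(\Gamma_n^2)\le E_m(\Gamma_n)+o(1).$$

*Proof.* By (19), choose $R=R_n\to\infty$ so slowly that the masses of $\rho_{\gamma_n}$ in $B_R$ and $B_{4R}$ both tend to $N(\Gamma)$. Take a partition $\chi_0^2+\chi_1^2+\chi_2^2=1$ as in (9), such that:

- $\chi_1=1$ on $B_R$ and $\chi_1=0$ outside $B_{2R}$;
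- $\chi_2=0$ on $B_{3R}$ and $\chi_2=1$ outside $B_{4R}$.

Then $\delta:=\|\chi_0\gamma_n^{1/2}\|_2\to0$, and $\chi_1\gamma_n\chi_1\to\gamma$ in $\mathfrak S_1$.

We now drop the index $n$. For $j=1,2$, define $\Gamma^j$ by Lemma 4(ii) with $\chi=\chi_j$ and $\zeta=\chi_0$. With $\alpha_{jl}=\chi_j\alpha\chi_l$ and $d=\gamma\chi_0^2\alpha+\alpha\chi_0^2\bar\gamma$,
$$\gamma^j=\chi_j\sigma\chi_j+\sum_{l=1}^2\alpha_{jl}\alpha_{jl}^*+\chi_j\gamma\chi_0^2\gamma\chi_j,\qquad\alpha^j=\alpha_{jj}+\chi_jd\chi_j.$$
We have $\|\gamma^j-\chi_j\gamma\chi_j\|_1\le2\delta^2$. This proves the assertions about masses and trace-norm convergence.

By (16) and (5),
$$\|K^{1/2}\chi_j\gamma\chi_0\|_2\le C\delta,\qquad\|X_d\|_2\le8\|K^{1/2}\gamma^{1/2}\|\,\delta\,\|\alpha K^{1/2}\|\le C\delta.$$
Also $X(\alpha_{12})=X(\alpha_{21})\le C/R$, and $\alpha_{lj}=-\alpha_{jl}^T$. Hence
$$G_m(\Gamma^1)+G_m(\Gamma^2)=\sum_{j=1}^2\operatorname{Tr}K_m\chi_j\sigma\chi_j+\sum_{j,l=1}^2h_m[\alpha_{jl}]+o(1).$$
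By (9), the value of $G_m$ on the original state is the same expression with all sums starting at $0$. We show that the additional terms are bounded below by $-o(1)$.

The terms $\operatorname{Tr}K_m\chi_0\sigma\chi_0$ and $h_m[\alpha_{00}]$ are nonnegative. For $j=1,2$,
$$h_m[\alpha_{j0}]+h_m[\alpha_{0j}]=\tfrac12h_m[\alpha_{j0}+\alpha_{0j}]+\tfrac12h_m[\alpha_{j0}-\alpha_{0j}].$$
The first function on the right is antisymmetric, so its contribution is nonnegative. The second is bounded pointwise by $C\min(1,|x-y|/R)|\alpha(x,y)|$, so its contribution is at least $-C/R$. Thus the splitting increases $G_m$ by at most $o(1)$. In particular, both new sequences are bounded.

Finally, $0\le\rho_\gamma(x)\rho_\gamma(y)-|\gamma(x,y)|^2\le\rho_\gamma(x)\rho_\gamma(y)$ gives
$$0\le W(\gamma)-\sum_{j=1}^2W(\chi_j\gamma\chi_j)\le2\|V_\gamma\|_\infty\delta^2+C/R.$$
By (7) and (14), $W(\gamma^j)=W(\chi_j\gamma\chi_j)+o(1)$. This proves the energy inequality. ∎

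## 6. The massless problem

The key fact is that adding mass to a nonzero state of zero energy lowers the energy at a linear rate. Perturbing by a dilute paired state is an idea from [LL, Section 5]. Here the perturbation is built from a dilated copy of the star itself.

**Lemma 8.** Let $\Gamma_n\in\mathcal K$, with $\gamma_n\to\gamma\neq0$ in $\mathfrak S_1$ and $\limsup E_0(\Gamma_n)\le0$. There is $c>0$ such that, for all large $n$ and all $t\in[0,1]$, some $\widetilde\Gamma\in\mathcal K$ satisfies
$$N(\widetilde\Gamma)\le N(\Gamma_n)+t,\qquad E_0(\widetilde\Gamma)\le E_0(\Gamma_n)-ct.$$

*Proof.* Put $\lambda'=\operatorname{Tr}\gamma$ and $D_n=D(\rho_{\gamma_n},\rho_{\gamma_n})$. Then
$$\liminf D_n>0,\qquad G_0(\Gamma_n)\le\tfrac\kappa2D_n+o(1),\qquad D_n\le N(\Gamma_n)\sup V_{\gamma_n}.$$
Because of the factor $\frac12$, a translate $\Gamma'$ of one fixed $\Gamma_n$ satisfies
$$G_0(\Gamma')<\kappa\lambda'V_{\gamma'}(0).\tag{20}$$
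Here $V_{\gamma'}$ is bounded and continuous, by Kato's inequality and continuity of translations in $H^{1/2}$.

Inequality (20) survives replacing $\Gamma'$ by $(\Pi_\Lambda\gamma'\Pi_\Lambda,\Pi_\Lambda\alpha'\Pi_\Lambda)$ for large $\Lambda$. It is invariant under dilation and thinning. We may therefore assume that $\Gamma'$ is supported in $\{|p|\le1\}$ and has mass at most $1$.

Apply Lemma 5 with $\Gamma_1=\Gamma_n$ and $\Gamma_2=t*(\Gamma')^{[\varepsilon]}$. The set $\{\gamma_n\}$ is precompact in $\mathfrak S_1$, so
$$\nu:=\sup_n\operatorname{Tr}\Pi_\varepsilon\gamma_n\to0\qquad(\varepsilon\to0).$$
The operators $\gamma_2,\alpha_2$ are supported in $\{|p|\le\varepsilon\}$ on both sides. Moreover,
$$\|\gamma_2\|_1\le t,\qquad\|\alpha_2\|_2^2\le t,\qquad\|\Pi_\varepsilon\gamma_1\|_2\le\sqrt\nu,\qquad\|\Pi_\varepsilon\alpha_1\|_2\le\sqrt\nu.$$
Using (4) and (7), we get
$$\begin{aligned}
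\big|\operatorname{Tr}(|p|^{1/2}\gamma_1\gamma_2|p|^{1/2})\big|+X(\gamma_1\gamma_2)+X(\alpha_1\alpha_2^*)&\le Ct\varepsilon\nu,\\
|\operatorname{Tr}(U_{\gamma_i}\gamma_i\gamma_j)|\le\|U_{\gamma_i}\Pi_\varepsilon\|\,\|\gamma_2\|_1\|\Pi_\varepsilon\gamma_1\|&\le Ct\varepsilon\sqrt\nu,\\
|X(\alpha_1,\gamma_2\alpha_1)|+|X(\alpha_2,\gamma_1\alpha_2)|&\le Ct\varepsilon\sqrt\nu.
\end{aligned}$$

The remaining term of $\mathcal R$ involves
$$X(\gamma_1,\gamma_2)=t\varepsilon\,\langle\gamma_n,(X_{\gamma'})^{[\varepsilon]}\rangle_{\mathfrak S_2}.$$
The operator $X_{\gamma'}$ is Hilbert–Schmidt by (4), and its dilates tend weakly to zero. By precompactness, the scalar product tends to zero uniformly in $n$. Thus $\mathcal R=t\varepsilon\,o_\varepsilon(1)$, uniformly in $n$ and $t$.

Finally, $E_0(\Gamma_2)\le t\varepsilon G_0(\Gamma')$ and $D(\rho_{\gamma_1},\rho_{\gamma_2})=t\varepsilon\int\rho_{\gamma_n}(x)V_{\gamma'}(\varepsilon x)\,dx$. Hence
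$$E_0(\widetilde\Gamma)\le E_0(\Gamma_n)+t\varepsilon\big[G_0(\Gamma')-\kappa N(\Gamma_n)V_{\gamma'}(0)+o_\varepsilon(1)\big].$$
By (20), it suffices to fix $\varepsilon$ small enough. ∎

**Proposition 9.** Suppose $\Gamma_n\in\widehat{\mathcal K}$ satisfies
$$G_0(\Gamma_n)\to1,\qquad\limsup N(\Gamma_n)\le\lambda_c,\qquad\limsup E_0(\Gamma_n)\le0.$$
After translations, a subsequence converges strongly to a state with $N=\lambda_c$ and $E_0=0$.

*Proof.* By Lemma 6(ii), we may assume $\Gamma_n\in\mathcal K$. Since $\frac\kappa2D(\rho_{\gamma_n},\rho_{\gamma_n})\ge1-o(1)$, we may also assume $\Gamma_n\rightharpoonup\Gamma\ne0$.

Apply Lemma 7. For large $n$ we have $N(\Gamma_n^2)<\lambda_c$, so $E_0(\Gamma_n^2)\ge0$. Therefore $\limsup E_0(\Gamma_n^1)\le0$.

If $N(\Gamma)<\lambda_c$, apply Lemma 8 to $\Gamma_n^1$ with a small fixed $t>0$. This produces a state of mass below $\lambda_c$ with $E_0<0$, which is impossible. Thus $N(\Gamma)=\lambda_c=\lim N(\Gamma_n)$.

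Lemma 6 now gives $0\le E_0(\Gamma)\le\liminf E_0(\Gamma_n)\le\limsup E_0(\Gamma_n)\le0$, and then strong convergence. ∎

**Proof of (d).** Dilation gives $I_0(\lambda)=0$ for $\lambda\le\lambda_c$. By (14), every nonzero state has $G_0>0$ and can be dilated to $G_0=1$.

By the definition of $\lambda_c$, there are states with $G_0=1$, $E_0<0$ and masses tending to $\lambda_c$. Proposition 9 gives a minimizer $\Gamma_*$ of mass $\lambda_c$ with $G_0(\Gamma_*)=1$. It also gives the compactness assertion.

Suppose (3) fails on $\mathcal K$ for every $c>0$. Then there are $\Gamma_n\in\mathcal K$ with
$$G_0(\Gamma_n)=1,\qquad t_n:=\lambda_c-N(\Gamma_n)>0,\qquad E_0(\Gamma_n)<t_n/n.$$
By Proposition 9, we may assume that they converge strongly and that $t_n\to0$. Lemma 8 with $t=t_n$ gives states of mass at most $\lambda_c$ and energy at most $(1/n-c)t_n<0$, a contradiction.

Thus (3) holds on $\mathcal K$, and Lemma 6 extends it to $\widehat{\mathcal K}$. It excludes minimizers with $0<\lambda<\lambda_c$. ∎

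## 7. Existence for $m=1$

The trial state in the next lemma follows [LL, FLSS]. Estimate (13) makes it usable at $\kappa=\kappa_*$.

**Lemma 10.** There is $\beta\in[0,1)$ such that $G_1\ge\beta N$ on $\mathcal K$, and $I_1(\lambda)<(\beta-1)\lambda$ for every $\lambda>0$.

*Proof.* Let $\beta$ be the infimum of $\langle f,(K-\frac\kappa{2|r|})f\rangle$ over normalized matrix-valued $f\in H^{1/2}$ with $f(-r)=-f(r)^T$. Lemma 1 gives $\beta\ge0$. The bound $K\le1+p^2/2$ and dilation give $\beta<1$. Since the Hessian of $K(\xi)$ lies between $0$ and $1$,
$$K(p_r)\le\tfrac12\big(K(p_x)+K(p_y)\big)\le K(p_r)+P^2/8.$$
Hence $h_1\ge\beta$ on antisymmetric functions, and $G_1\ge\beta N$.

For large $L$, choose such an $f$ with energy at most $\beta+L^{-2}$. Take a radial partition $\chi^2+\zeta^2=1$ with $\chi=1$ on $B_L$ and $\chi=0$ outside $B_{2L}$. By (9),
$$\beta+L^{-2}\ge\beta\|\chi f\|^2+\big(1-\tfrac\kappa{2L}\big)\|\zeta f\|^2-C/L.$$
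Thus $\|\zeta f\|^2=O(1/L)$.

Fix a normalized $\Phi\in C_c^\infty(B_1)$, and put
$$b(x,y)=f(x-y)\,L^{-3/2}\Phi\Big(\frac{x+y}{2L}\Big).$$
Then $\|b\|_2=1$ and $h_1[b]\le\beta+CL^{-2}$. The density $\rho_{bb^*}$ is an average of translates of $L^{-3}|\Phi(\cdot/L)|^2$. So (6) and Hardy's inequality give $\|X_b\|\le C/L$. Applying (13) with $A=K-\beta$ gives $\|K^{1/2}b\|\le C/L$.

By (11), $\|K^{1/2}\gamma_{sb}\|_2^2=O(L^{-2})$ for $s^2\le\lambda$. By continuity, we can choose $s^2=\lambda-O(L^{-2})$ such that $N(\Gamma_{sb})=\lambda$. For this state,
$$G_1\le\beta\lambda+CL^{-2},\qquad X(\gamma_{sb})\le CL^{-2}.$$
Its density has mass at least $\lambda/2$ in $B_{2L}$, so the direct term is at least $c/L$. Thus
$$E_1(\Gamma_{sb})\le(\beta-1)\lambda-c/L+CL^{-2},$$
and the claim follows for large $L$. ∎

**Lemma 11.** Let $\Gamma_1,\Gamma_2\in\mathcal K$ satisfy $N+G_0\le B$. Suppose each has mass at least $b>0$ in some unit ball. Then, for some $c(B,b)>0$,
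$$I_1\big(N(\Gamma_1)+N(\Gamma_2)\big)\le E_1(\Gamma_1)+E_1(\Gamma_2)-c(B,b).$$

*Proof.* Translate both balls to the origin. For $z=(y,k)$, put
$$(S_zu)(x)=e^{ik\cdot x}u(x-y),\qquad\Gamma^z=(S_z\gamma S_z^*,\ S_z\alpha S_z^T).$$
This transformation preserves states and all interaction energies. Let $\mathbb E$ be the uniform average over $|y|\le R$, $|k|\le k_0\le1$, and put $\eta=(Rk_0)^{-3}$.

Apply Lemma 5 to $\Gamma_1,\Gamma_2^z$ and use (10). Concavity of the square root gives $\mathbb EK(p+k)\le K(p)+k_0^2/2$. Also $D(\rho_{\gamma_1},\rho_{\gamma_2^z})\ge b^2/(R+2)$. Therefore
$$I_1\big(N(\Gamma_1)+N(\Gamma_2)\big)\le E_1(\Gamma_1)+E_1(\Gamma_2)+Ck_0^2-\frac{\kappa b^2}{R+2}+\mathbb E\mathcal R.\tag{21}$$
We claim that $\mathbb E\mathcal R\le C\eta$.

Plancherel's theorem gives
$$\int_{\mathbb R^3}|\langle u,S_{(y,k)}v\rangle|^2dy\le(2\pi)^3\int|\hat u(\xi)|^2|\hat v(\xi-k)|^2d\xi.$$
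Sum over the spectral decomposition of $\gamma_j$ and integrate over $|k|\le k_0$. The last bound in (16) yields
$$0\le A_j:=\mathbb E\gamma_j^z\le C\eta K^{-1}.$$
Together with (4), (5) and Lemma 3, this gives
$$\begin{aligned}
|\mathbb E\operatorname{Tr}(T^{1/2}\gamma_1\gamma_2^zT^{1/2})|&\le\|K^{1/2}\gamma_1K^{-1/2}\|_1\|K^{1/2}A_2K^{1/2}\|\le C\eta,\\
|\mathbb E\operatorname{Tr}(U_{\gamma_1}\gamma_1\gamma_2^z)|&\le\|V_{\gamma_1}\|_\infty\|\gamma_1\|_1\|A_2\|\le C\eta,\\
|\mathbb EX(\alpha_1,\gamma_2^z\alpha_1)|&\le4\|\alpha_1\|_2\|K^{1/2}A_2K^{1/2}\|\,\|K^{-1/2}\alpha_1K^{1/2}\|_2\le C\eta,\\
\mathbb EX(\gamma_1\gamma_2^z)&\le\tfrac\pi2\operatorname{Tr}(K^{1/2}\gamma_1A_2\gamma_1K^{1/2})\le C\eta,\\
\mathbb EX(\alpha_1(\alpha_2^z)^*)&\le\tfrac\pi2\operatorname{Tr}(K^{1/2}\alpha_1\bar A_2\alpha_1^*K^{1/2})\le C\eta.
\end{aligned}$$
For the two terms with $(i,j)=(2,1)$, conjugate by $S_z^*$, which equals $S_{-z}$ up to a phase. They then reduce to the second and third lines with the indices exchanged.

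It remains to bound $X(\gamma_1,\gamma_2^z)$. By bilinearity, it suffices to treat $\gamma_1=|u\rangle\langle u|$ and $\gamma_2=|v\rangle\langle v|$. With $F_y(x)=\langle u(x),v(x-y)\rangle_{\mathbb C^q}$, this term equals
$$4\pi\int\frac{|\hat F_y(\xi)|^2}{|\xi+k|^2}\,d\xi.$$
The average over $k$ of $|\xi+k|^{-2}$ is at most $3k_0^{-2}$, and $\int\|F_y\|^2dy\le\|u\|^2\|v\|^2$. Hence $\mathbb EX(\gamma_1,\gamma_2^z)\le CR^{-3}k_0^{-2}\le C\eta$. This proves the claim.

Take $k_0=R^{-3/5}$. The errors in (21) are then $O(R^{-6/5})$, while the gain is of order $R^{-1}$. A large fixed $R$ proves the lemma. ∎

**Proof of (b).** By Lemma 6(ii), it suffices to consider minimizing sequences in $\mathcal K$.

At any mass $\lambda\in(0,\lambda_c)$, such a sequence is bounded, by $E_1\ge E_0-N$ and (3). Lemma 10 gives
$$\liminf\tfrac\kappa2D(\rho_{\gamma_n},\rho_{\gamma_n})\ge(\beta-1)\lambda-I_1(\lambda)>0.$$
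By (8), its terms eventually carry a fixed positive mass in some unit ball. Applying Lemma 11 to minimizing sequences of masses $\lambda'$ and $\lambda-\lambda'$ proves the strict binding inequality.

After translations and extraction, $\Gamma_n\rightharpoonup\Gamma\ne0$. If $\lambda'=N(\Gamma)<\lambda$, Lemmas 7 and 6(iii) give
$$I_1(\lambda)\ge I_1(\lambda')+I_1(\lambda-\lambda'),$$
a contradiction. So $N(\Gamma)=\lambda$. By Lemma 6, $\Gamma$ is a minimizer and the convergence is strong. ∎

## 8. The critical mass and collapse

Throughout this section we use the identity
$$E_1(\Gamma)+N(\Gamma)=E_0(\Gamma)+\operatorname{Tr}(K-|p|)\gamma.\tag{22}$$

**Proof of (c).** At mass $\lambda_c$, the right side of (22) is strictly positive, because $E_0\ge0$ and $K(\xi)>|\xi|$ for all $\xi$. For the dilated massless minimizer $\Gamma_*^{[L]}$, it equals
$$\operatorname{Tr}\big(\sqrt{L^2p^2+1}-L|p|\big)\gamma_*.$$
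This tends to $0$ as $L\to\infty$, by dominated convergence. Thus $I_1(\lambda_c)=-\lambda_c$, and this value is not attained. ∎

**Proof of (e).** *Step 1: $\operatorname{Tr}|p|^{-1}\gamma_*<\infty$.*

For $\Gamma\in\mathcal K$ of bounded mass, put $\Pi=\Pi_\varepsilon$ and $\nu=\operatorname{Tr}\Pi\gamma$. The state $\Gamma'=(\Pi^\perp\gamma\Pi^\perp,\Pi^\perp\alpha\Pi^\perp)$ has mass $N(\Gamma)-\nu$. We have
$$\gamma-\gamma'=\Pi\gamma+\Pi^\perp\gamma\Pi,\qquad\alpha-\alpha'=\Pi\alpha+\Pi^\perp\alpha\Pi,$$
with $\|\Pi\gamma\|_1+\|\Pi\alpha\|_2\le C\sqrt\nu$. The kinetic energy changes by at most $\varepsilon\nu$. Therefore (4) and (7) give
$$|G_0(\Gamma')-G_0(\Gamma)|+|E_0(\Gamma')-E_0(\Gamma)|\le C\varepsilon\sqrt\nu.$$

Apply this to the approximations of $\Gamma_*$ from Lemma 6(ii). If $\nu_*:=\operatorname{Tr}\Pi_\varepsilon\gamma_*>0$, the truncated states eventually have mass below $\lambda_c$. In the limit, (3) gives
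$$c\,\nu_*(1-C\varepsilon)\le C\varepsilon\sqrt{\nu_*}.$$
So $\operatorname{Tr}\Pi_\varepsilon\gamma_*\le C\varepsilon^2$ for small $\varepsilon$, and
$$\operatorname{Tr}|p|^{-1}\gamma_*=\int_0^\infty\varepsilon^{-2}\operatorname{Tr}(\Pi_\varepsilon\gamma_*)\,d\varepsilon<\infty.$$

*Step 2: the upper bound.* Put $\delta=\lambda_c-\lambda$ and $t=\lambda/\lambda_c$. Then $E_0(t*\Gamma_*)=t(1-t)$. Use $(t*\Gamma_*)^{[L]}$ in (22), together with $K-|p|\le1/(2|p|)$. With $L=\delta^{-1/2}$, this gives
$$I_1(\lambda)+\lambda\le CL\delta+C/L\le C\sqrt\delta.$$

*Step 3: the lower bound and the profile.* Let $\lambda\ge\lambda_c/2$, let $\Gamma_\lambda$ be a minimizer, and put $L=G_0(\Gamma_\lambda)$. The states $\Gamma_\lambda^{[1/L]}$ form a bounded family. By the first bound in (15), $\gamma_\lambda$ has mass at least $\lambda_c/4$ in $\{|p|\le CL\}$.

Since $K-|p|\ge(1+2|p|)^{-1}$, (3) and (22) give
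$$c\,\delta L+\frac c{1+L}\le I_1(\lambda)+\lambda\le C\sqrt\delta.$$
For small $\delta$, this forces $L\asymp\delta^{-1/2}$ and $I_1(\lambda)+\lambda\asymp\delta^{1/2}$.

Finally, $0\le E_0(\Gamma_\lambda^{[1/L]})\le C\sqrt\delta/L\to0$. Proposition 9 gives strong convergence to a massless minimizer, along subsequences and up to translations. This completes the proof of the theorem. ∎
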